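\documentclass[10pt,a4paper]{article}
\usepackage[left=3.1cm,right=3.1cm,bottom=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}
\title{Global smooth solutions to a three-dimensional stochastic Maxwell equation with a retarded Kerr law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that the semilinear stochastic Maxwell equation on $\R^3$ with Kerr-type nonlinearity $|u|^2u$ and a retarded material law does not develop singularities. Smooth data of any size, without symmetry, lead to a global smooth solution. For $|u|^qu$ we obtain global $H^2$-solutions for $1<q\le q_*$, where $q_*>2$. The main tool is a weighted estimate for the charge. It controls the longitudinal part of the field, for which the equation provides no dispersion. In the case of a nonlinear polarisation, the result covers the complete retarded law, including the nonlinear memory term.
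\end{abstract}

\section{Introduction}
This article is concerned with the regularity of solutions to
\begin{equation}\label{eq}
\begin{cases}
du=\big[Mu-F(u)+G_0u+G\ast u+J\big]\,dt+\sum_{n=1}^N\big[b_n+iB_nu\big]\,d\beta_n,\\
u(0)=u_0
\end{cases}
\end{equation}
on $\R^3$. The unknown $u=(u_1,u_2)$ takes values in $\C^3\times\C^3$, the $\beta_n$ are independent real Brownian motions, and
\[
Mu=\binom{\curl u_2}{-\curl u_1},\qquad (G\ast u)(t)=\int_0^tG(t-r)u(r)\,dr,\qquad F(u)=|\Pi u|^q\,\Pi u .
\]
Here $\Pi$ is either the identity or the projection $\Pi u=(u_1,0)$ onto the electric field. The Kerr nonlinearity corresponds to $q=2$.

The model goes back to Roach, Stratis and Yannacopoulos \cite{RSY}. They describe a dispersive nonlinear medium by $\partial_t(Lu)=Mu+J$ with
\begin{equation}\label{law}
Lu=\kappa u+K_1\ast u+K_2\ast F(u).
\end{equation}
For $\kappa=K_2(0)=I$, one arrives at the drift of \eqref{eq} by differentiating and discarding $(\partial_tK_2)\ast F(u)$. Hornung \cite{H} constructed weak solutions of the stochastic equation for all $q>0$. For $1<q\le2$ he obtained strong solutions, which means that $Mu$ lies in a sum of Lebesgue spaces. Weak solutions for general nonlinear Ohm laws are studied in \cite{GN}. These results leave open whether a field that is smooth initially can focus to infinite intensity in finite time. Higher regularity is also what the error analysis of numerical schemes requires. It is established in \cite{CHJ} for nonlinearities with bounded derivatives.

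The same question has been studied for other material laws. Instantaneous nonlinear laws admit blow-up \cite{DNS}. For the Kerr-Debye model, global smooth solutions are constructed in \cite{CH} in one dimension and in the planar transverse electric case, and in \cite{Ka} for small data on $\R^3$. Joly, M\'etivier and Rauch \cite{JMR1,JMR2} treat large data on $\R^3$ when the nonlinearity saturates or when the state of the medium obeys a pointwise bound. For \eqref{eq}, we know of no exponent $q>0$ for which large solutions have been shown to remain bounded, even without noise and memory.

We prove that no singularity forms. There is an absolute constant $q_*>2$ such that, for $1<q\le q_*$ and smooth coefficients,
\[
u_0\in H^2(\R^3)\quad\Longrightarrow\quad u\in C([0,T];H^2(\R^3))\ \text{ almost surely, for every }T>0 .
\]
For the Kerr nonlinearity, the same holds in every $H^m$ with $m\ge2$. This is Theorem \ref{main}. On the full space, it covers all the exponents for which \cite{H} provides strong solutions with general noise. For a nonlinear polarisation, it extends to the law \eqref{law} with $\kappa=I$ and with no term discarded (Corollary \ref{full}).

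To locate the difficulty, drop the noise and the lower order terms. The monotonicity of $F$ bounds $u$ in $H^1$. For the scalar equation $\Box\phi+|\phi_t|^q\phi_t=0$, the corresponding bound is due to Lions and Strauss \cite{LS}. There it is subcritical for $q<2$ and critical for $q=2$; see \cite{TUY,WY} for the regularity of radial solutions when $q\ge2$. The Maxwell system has a further obstacle, which is present for every $q$. The operator $M$ vanishes on gradients, so that the gradient part $Q_Hu$ of the field satisfies
\begin{equation}\label{static}
\partial_tQ_Hu=-Q_HF(u).
\end{equation}
This equation has neither dispersion nor smoothing, and $Q_H$ is unbounded on $L^\infty$. Moreover, \eqref{static} is invariant under $u(t,x)\mapsto u(t,\lambda x)$. As $\lambda\to\infty$, this dilation preserves the amplitude and sends every $H^\sigma$-norm with $\sigma<3/2$ to zero. For \eqref{static}, the $H^1$-bound is therefore supercritical, whatever the value of $q$.

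Our main observation is that the weighted charge
\[
\int_{\R^3}|x-x_0|^{-\gamma}\,|\Div u(t,x)|^2\,dx
\]
decreases up to an error which involves no derivative other than $Mu$. This holds for some $\gamma>1$, and by Morrey's theorem such a bound controls a H\"older norm of $Q_Hu$. Weighted $L^2$-estimates based on spherical harmonics are familiar from the elliptic theory of Cordes \cite{Co} and Koshelev \cite{Ko}. In our situation the coefficient $|u|^q$ is degenerate and unbounded. We can handle it because the term produced by the weight turns out to be a quadratic form in $|u|^{q/2}u$.

The article is organised as follows. Section 2 contains the weighted inequality, and an auxiliary inequality that raises the a priori bound from $H^1$ to $H^{1+\delta}$. In section 3, we combine Strichartz estimates with norms in which one space variable is integrated last. Norms of this type come from the work of Kenig, Ponce and Vega \cite{KPV} and of Ionescu and Kenig \cite{IK}. They suit our problem because they are controlled for static fields as well as for waves. In section 4, we pass to a pathwise equation with the rescaling of Barbu and R\"ockner \cite{BR}, which was applied to \eqref{eq} in \cite{H}. In section 5, we close the estimates. We measure the regularity of the transversal part by increments in time, since the longitudinal part varies slowly in time even where it is rough in space. Section 6 treats the complete material law and discusses the scope of the result.

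\section{Preliminaries}
We identify $\C^6$ with $\R^{12}$. Scalar products and derivatives of $F$ are understood in the real sense. We write $\|\cdot\|_r$ for the norm of $L^r(\R^3)$, and $L^kL^l$ for $L^k(I;L^l(\R^3))$ when the interval $I$ is clear. Further, $H^\infty=\bigcap_mH^m$, and $C_b^\infty$ is the space of smooth functions that are bounded together with all their derivatives. Integrals without a domain extend over $\R^3$.

\subsection{The Helmholtz decomposition}
We put $\Div u=(\Div u_1,\Div u_2)$, $Q_H=\nabla\Delta^{-1}\Div$ and $P_H=I-Q_H$. The operator $M$ is skew-adjoint on every $H^\sigma$, and
\[
M=P_HM=MP_H,\qquad \Div M=0,\qquad M^2=\Delta P_H .
\]
In particular, $\|\nabla P_Hu\|_r$ and $\|Mu\|_r$ are comparable for $1<r<\infty$. We fix a Littlewood-Paley decomposition $I=\sum_\lambda S_\lambda$, $\lambda\in\{1,2,4,\dots\}$, with smooth radial symbols. The symbol of $S_1$ is supported in $|\xi|\le2$, and that of $S_\lambda$, $\lambda\geq2$, in $\lambda/2\le|\xi|\le2\lambda$.

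\subsection{The power nonlinearity}
Let $q>1$. Then $F$ is of class $C^2$, its derivatives take values in the range of $\Pi$, and
\begin{equation}\label{Fprime}
F'(u)a\cdot a\ge|\Pi u|^q|\Pi a|^2,\qquad |F'(u)a|\lesssim|\Pi u|^q|\Pi a|,\qquad |F''(u)|\lesssim|\Pi u|^{q-1}.
\end{equation}
We use the standard Moser estimate
\begin{equation}\label{moser}
\|F(u)\|_{H^\sigma}\lesssim\|u\|_\infty^q\|u\|_{H^\sigma}.
\end{equation}
It holds for $0\le\sigma\le2$, for integers $\sigma\le q+1$, and for all $\sigma\ge0$ if $q=2$.

In the rest of this section, $0\le q\le3$ and $U:\R^3\to\C^6$. We set
\[
W=|U|^qU,\qquad V=|U|^{q/2}U,\qquad \nu=1+\frac q2,\qquad c_q=\frac{q+1}{\nu^2}\in\Big[\frac{16}{25},1\Big].
\]
Let $\partial$ be a directional derivative, and let $U_\parallel$ and $U_\perp$ be the components of $\partial U$ parallel and orthogonal to $U$. Then
\begin{equation}\label{polar}
\partial U\cdot\partial W=|U|^q\big((q+1)|U_\parallel|^2+|U_\perp|^2\big),\qquad
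|\partial V|^2=|U|^q\big(\nu^2|U_\parallel|^2+|U_\perp|^2\big).
\end{equation}
The following inequality is the key to the longitudinal field.

\begin{Lemma}\label{weighted}
Let $0\le q\le3$, $1\le\gamma\le9/8$, $x_0\in\R^3$ and $w(x)=|x-x_0|^{-\gamma}$. There is an absolute constant $C$ such that every $U\in H^2$ satisfies
\[
\int w\,\Div(|U|^qU)\cdot\Div U\ \ge\ \frac1{20}\int w\,|U|^q|\nabla U|^2-C\int w\,|U|^q|MU|^2 .
\]
\end{Lemma}

\begin{proof}
Since $w\in L^2+L^\infty$, we have
\begin{equation}\label{hardy}
\int w|g|^2\lesssim\|g\|_2^2+\|g\|_4^2\lesssim\|g\|_{H^1}^2 .
\end{equation}
Hence all terms depend continuously on $U\in H^2$, and we may assume $U\in C_c^\infty$ and $x_0=0$. We regard $U$ as a family of four real vector fields. We sum over this family and over repeated indices $i,j\in\{1,2,3\}$.

Multiply the identity
\begin{equation}\label{null}
\Div W\cdot\Div U-\partial_jW_i\,\partial_iU_j=\partial_i\big(W_i\,\partial_jU_j-W_j\,\partial_jU_i\big)
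\end{equation}
by $w$ and integrate by parts. This is allowed because $\nabla w=-\gamma w\,x/|x|^2$ is locally integrable. With the rotation fields $\Omega_{ij}=x_i\partial_j-x_j\partial_i$, we obtain
\begin{equation}\label{ibp}
\int w\Div W\cdot\Div U=\int w\,\partial_jW_i\,\partial_iU_j+\gamma\int\frac{w}{|x|^2}\,W_i\,\Omega_{ij}U_j .
\end{equation}
As $\Omega_{ij}$ is antisymmetric in $i$ and $j$, the sum $U_iU_j\,\Omega_{ij}|U|^{q/2}$ vanishes where $U\neq0$. Therefore
\begin{equation}\label{cancel}
W_i\,\Omega_{ij}U_j=V_i\,\Omega_{ij}V_j .
\end{equation}

We claim that every $V\in H^1(S^2;\R^3)$ satisfies
\begin{equation}\label{sphere}
\int_{S^2}V_i\,\Omega_{ij}V_j\ge-\frac12\int_{S^2}|\nabla_{S^2}V|^2 .
\end{equation}
The operators $\Omega_{ij}$ preserve the degree of spherical harmonics. So it suffices to consider $V$ whose components are homogeneous harmonic polynomials of degree $\ell$. For $\ell=0$ both sides vanish. For $\ell\ge1$, we integrate \eqref{null}, with $V$ in place of both $U$ and $W$, over the unit ball $B$. This gives
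\[
\int_{S^2}V_i\,\Omega_{ij}V_j=\int_B\big((\Div V)^2-\partial_jV_i\,\partial_iV_j\big)\ge-\int_B|\nabla V|^2=-\ell\int_{S^2}|V|^2=-\frac1{\ell+1}\int_{S^2}|\nabla_{S^2}V|^2,
\]
and \eqref{sphere} follows.

By \eqref{cancel} and \eqref{sphere}, applied on each sphere around the origin, the last term in \eqref{ibp} is at least $-\frac\gamma2\int w|\nabla V|^2$. On the other hand, \eqref{polar} yields
\[
\partial_jW_i\,\partial_iU_j=\partial_jW_i\,\partial_jU_i+\partial_jW_i\,(\partial_iU_j-\partial_jU_i)\ge c_q|\nabla V|^2-C|U|^q|\nabla U||MU| .
\]
Finally, $|\nabla V|^2\ge|U|^q|\nabla U|^2$ and $c_q-\frac\gamma2\ge\frac{16}{25}-\frac9{16}>\frac1{20}$. Young's inequality completes the proof.
\end{proof}

We also need the positivity of $\langle U,W\rangle_{\dot H^s}$ for some $s>1$. For $s\le1$, positivity follows from the monotonicity of the nonlinearity, as in the Stroock-Varopoulos inequality. For fixed $s>1$ and large $q$ it fails, see \cite{LiS}. A perturbation of the case $s=1$ will be enough for us. We begin with a discrete, vector-valued analogue of the estimate for square roots due to Lions and Villani \cite{LV}. For $h\in\R^3$, write $g_\pm=g(\cdot\pm h)$ and $D_h^2g=g_+-2g+g_-$. We use the convention $0/0=0$.

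\begin{Lemma}\label{discrete}
For $V\in L^2$, $\varrho=|V|$ and $h\in\R^3$, we have
\[
\int\frac{|V_+-V|^4}{(\varrho_++\varrho)^2}\le C\big(\|D_h^2V\|_2^2+\|D_h^2\varrho\|_2^2\big)
\]
with an absolute constant $C$.
\end{Lemma}

\begin{proof}
Write $V=\varrho e$ with $|e|=1$. Then
\begin{gather*}
|V_+-V|^2=(\varrho_+-\varrho)^2+2\varrho\varrho_+(1-e\cdot e_+),\\
\varrho_+(1-e\cdot e_+)+\varrho_-(1-e\cdot e_-)=D_h^2\varrho-e\cdot D_h^2V .
\end{gather*}
Both terms on the left of the second identity are nonnegative. Hence
\[
\frac{|V_+-V|^2}{\varrho_++\varrho}\le\frac{(\varrho_+-\varrho)^2}{\varrho_++\varrho}+2|D_h^2\varrho|+2|D_h^2V| .
\]
To treat the first term on the right, let $\Psi(a,b)=(b-a)^3/(a+b)$. We show that
\begin{equation}\label{three}
\frac{(c-b)^4}{(b+c)^2}\le10\big(\Psi(a,b)-\Psi(b,c)\big)+C(a-2b+c)^2\qquad\text{for }a,b,c\ge0 .
\end{equation}
Put $d=c-b$, $d'=b-a$, $\sigma=b+c$ and $\sigma'=a+b=\sigma-d-d'$. Note that $d-d'=a-2b+c$. If $|d-d'|\ge|d|/4$, then every term in \eqref{three} is $O(d^2+d'^2)=O((d-d')^2)$. Otherwise $\frac34\le d'/d\le\frac54$ and $0<\sigma'\le\frac{13}4\sigma$, so that
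\[
\Psi(a,b)-\Psi(b,c)=\frac{d'^3(d+d')}{\sigma\sigma'}+\frac{d'^3-d^3}{\sigma}\ge\frac{d^4}{5\sigma^2}-\frac{4d^2|d-d'|}{\sigma}\ge\frac{d^4}{10\sigma^2}-40(d-d')^2 .
\]
This proves \eqref{three}. Now insert $(a,b,c)=(\varrho_-,\varrho,\varrho_+)$ and integrate. The two terms containing $\Psi$ are integrable and cancel by translation invariance.
\end{proof}

\begin{Lemma}\label{fractional}
There is an absolute constant $\delta\in(0,1/8]$ such that $\langle U,|U|^qU\rangle_{\dot H^{1+\delta}}\ge0$ for all $q\in(1,3]$ and $U\in H^2$.
\end{Lemma}

\begin{proof}
For $1<s\le9/8$, scaling and rotation invariance give
\[
|\xi|^{2s}=k_s\int\frac{(h\cdot\xi)^2-|e^{ih\cdot\xi}-1|^2}{|h|^{3+2s}}\,dh
\]
with some $k_s>0$. The integrand is nonnegative and the integral diverges for $s=1$. Hence $k_s\to0$ as $s\to1$. By Plancherel's theorem, with $\partial_h=h\cdot\nabla$,
\begin{equation}\label{repr}
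\langle U,W\rangle_{\dot H^s}=k_s\int\frac{dh}{|h|^{3+2s}}\int\big(\partial_hU\cdot\partial_hW-(U_+-U)\cdot(W_+-W)\big)\,dx .
\end{equation}

For $a=|a|e\in\R^{12}$ with $|e|=1$, define
\[
\Gamma(a)=|a|^\nu\big(\sqrt{2c_q-1}\;e,\ \sqrt{1-c_q}\;e\otimes e\big).
\]
Both coefficients are at least $1/3$ for $q\in[1,3]$. They are chosen so that \eqref{polar} gives
\[
|\partial\Gamma(U)|^2=|U|^q\big(c_q\nu^2|U_\parallel|^2+|U_\perp|^2\big)=\partial U\cdot\partial W .
\]
The remainder $R(a,b)=(a-b)\cdot(|a|^qa-|b|^qb)-|\Gamma(a)-\Gamma(b)|^2$ satisfies
\begin{equation}\label{rem}
|R(a,b)|\lesssim|a-b|^4(|a|+|b|)^{q-2}\lesssim\frac{\big||a|^{q/2}a-|b|^{q/2}b\big|^4}{(|a|^\nu+|b|^\nu)^2},
\end{equation}
uniformly in $q$. For the first inequality, we may assume $|a|+|b|=1$ by homogeneity, and then only the case $|a-b|\le1/4$ needs an argument. In this region and for fixed $a+b$, the remainder is a smooth even function of $a-b$. Its Taylor polynomial of degree two vanishes by the choice of $\Gamma$, so it is $O(|a-b|^4)$. The second inequality follows from $\big||a|^{q/2}a-|b|^{q/2}b\big|\ge\frac12(|a|^{q/2}+|b|^{q/2})|a-b|$.

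Since $U\in L^\infty\cap W^{1,3}$, we have $\int|R(U_+,U)|\le C_U\min\{1,|h|^3\}$. Comparing \eqref{repr} with the same formula for $\|\Gamma(U)\|_{\dot H^s}^2$, we see that this norm is finite and that
\[
\langle U,W\rangle_{\dot H^s}=\|\Gamma(U)\|_{\dot H^s}^2-k_s\int\frac{dh}{|h|^{3+2s}}\int R(U_+,U)\,dx .
\]
Both $V$ and $|V|=\operatorname{tr}(|U|^\nu e\otimes e)$ are linear functions of $\Gamma(U)$. Thus \eqref{rem} and Lemma \ref{discrete} bound the inner integral by $C\|D_h^2\Gamma(U)\|_2^2$. By Plancherel's theorem, $\int\|D_h^2g\|_2^2\,|h|^{-3-2s}dh\le C\|g\|_{\dot H^s}^2$ uniformly in $s\in[1,9/8]$. Consequently,
\[
\langle U,W\rangle_{\dot H^s}\ge(1-Ck_s)\|\Gamma(U)\|_{\dot H^s}^2,
\]
and it remains to take $s$ close to $1$.
\end{proof}

From now on, $\delta$ is the constant from this lemma and $s=1+\delta$.

\section{Space-time estimates for the transversal field}
Fix $p>2$. For a compact interval $I$, we define
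\[
\|g\|_{X(I)}=\max_{j=1,2,3}\Big(\int_\R\ \sup_{t\in I,\;x'\in\R^2}|g(t,x)|^p\,dx_j\Big)^{1/p},
\]
where $x'$ denotes the two coordinates other than $x_j$.

\begin{Proposition}\label{linear}
Let $I=[t_0,t_1]\subset[0,T]$, $2<k<\infty$ and $\frac1k+\frac1l=\frac12$. Suppose that $\eta\in C(I;L^2)$ solves $\partial_t\eta=M\eta+g$ with $g\in L^1L^2$, and that $|g|\le(1+\phi)\psi$ with $\phi,\psi\ge0$. Then, for $\lambda\ge2$,
\[
\lambda^{-\frac2k}\|S_\lambda P_H\eta\|_{L^kL^l}+\lambda^{\frac1p-\frac32}\|S_\lambda P_H\eta\|_{X(I)}\lesssim\|\eta(t_0)\|_2+\big(1+\|\phi\|_{X(I)}\big)\|\psi\|_{L^2L^2}.
\]
The constant depends only on $k$, $p$ and $T$.
\end{Proposition}

\begin{proof}
We have $e^{tM}P_H=\sum_\pm e^{\pm it|\nabla|}P_\pm$ with the $L^2$-bounded multipliers $P_\pm=\frac12(P_H\mp i|\nabla|^{-1}M)$.

First let $g=0$. The bound in $L^kL^l$ is the Strichartz estimate $\|e^{\pm it|\nabla|}S_\lambda\eta_0\|_{L^kL^l}\lesssim\lambda^{2/k}\|\eta_0\|_2$, see \cite{KT}. For the second bound, let $\chi(|\xi|/\lambda)$ be the symbol of $S_\lambda$. The kernel of $e^{\pm it|\nabla|}S_\lambda^2$ is
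\[
c\int_0^\infty e^{\pm itr}\chi(r/\lambda)^2\,\frac{\sin(r|x|)}{r|x|}\,r^2\,dr=O\big(\lambda^3(1+\lambda|x_j|)^{-1}\big).
\]
This majorant has norm $O(\lambda^{3-2/p})$ in $L^{p/2}(dx_j)$. By Young's inequality, space-time convolution with the kernel maps $L^{p'}_{x_j}L^1_{t,x'}$ to $L^p_{x_j}L^\infty_{t,x'}$ with that bound. The $TT^*$ argument gives the estimate in $X(I)$.

Next, suppose that $\widehat{\eta_0}$ is supported in one of the six cones $\pm\xi_j\ge|\xi|/\sqrt3$, which cover $\R^3$. On such a cone, the substitution $\xi_j\mapsto|\xi|$ is injective, and the modulus of its Jacobian lies in $[1/\sqrt3,1]$. Plancherel's theorem in $(t,x')$ therefore bounds $e^{\pm it|\nabla|}\eta_0$ in $L^\infty_{x_j}L^2_{t,x'}$ by $C\|\eta_0\|_2$. As $I$ is bounded, the same holds in $L^2_{x_j}L^2_{t,x'}$, and hence in $L^{2p/(p-2)}_{x_j}L^2_{t,x'}$. H\"older's inequality and summation over the cones give
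\[
\|(1+\phi)e^{tM}P_H\eta_0\|_{L^2L^2}\lesssim(1+\|\phi\|_{X(I)})\|\eta_0\|_2\qquad\text{for all }\eta_0\in L^2.
\]
By duality, for every interval $I'\subset I$, the function $\eta_{I'}=\int_{I'}e^{-tM}P_Hg\,dt$ satisfies
\begin{equation}\label{dual}
\|\eta_{I'}\|_2\lesssim(1+\|\phi\|_{X(I)})\|\psi\|_{L^2(I'\times\R^3)} .
\end{equation}

We conclude with the argument of Christ and Kiselev \cite{CK}. Bisect $I$ repeatedly, so that each of the $2^n$ intervals of generation $n$ carries the fraction $2^{-n}$ of $\|\psi\|_{L^2L^2}^2$. Up to a set on which $\psi$ vanishes, $[t_0,t]$ is a disjoint union of such intervals, at most one from each generation. The transversal part of the Duhamel integral at time $t$ is the sum of the corresponding terms $e^{tM}\eta_{I'}$. We bound the contribution of generation $n$ by the $\ell^k$-sum, respectively the $\ell^p$-sum, over all its intervals. By \eqref{dual} and the case $g=0$, this gives the asserted bound with the additional factor $2^{n/k-n/2}$, respectively $2^{n/p-n/2}$. These factors are summable.
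\end{proof}

\section{Local solutions and a priori estimates}
Fix $T>0$ and a filtered probability space satisfying the usual conditions, on which $\beta_1,\dots,\beta_N$ are independent Brownian motions.

\begin{Definition}
An $H^m$-solution of \eqref{eq}, $m\ge2$, is an adapted process with paths in $C([0,T];H^m)$ that almost surely satisfies the integrated form of \eqref{eq} in $H^{m-1}$ for all $t\in[0,T]$.
\end{Definition}

Our hypotheses are the following.
\begin{itemize}
\item[{[S1]}] $q>1$, and $m\ge2$ is an integer. If $q\neq2$, we require $m\le q+1$.
\item[{[S2]}] $u_0$ is an $\mathcal F_0$-measurable random variable with values in $H^m$.
\item[{[S3]}] $G_0\in C_b^\infty(\R^3;\C^{6\times6})$, $G\in C_b^\infty([0,T]\times\R^3;\C^{6\times6})$ and $B_n\in C_b^\infty(\R^3;\R)$.
\item[{[S4]}] $J$ and $b_n$ are adapted processes with continuous paths in $H^\infty$.
\end{itemize}

Let $\Theta=\sum_nB_n\beta_n$ and $y=e^{-i\Theta}u$. We have $F(e^{i\Theta}y)=e^{i\Theta}F(y)$. As in \cite[section 5]{H}, It\^o's product rule shows that \eqref{eq} is equivalent to $dy=[My-F(y)+\mathcal Ly]\,dt+dz$, where
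\begin{align*}
\mathcal Ly&=G_0y+\frac12\sum_nB_n^2y+i\binom{\nabla\Theta\times y_2}{-\nabla\Theta\times y_1}+e^{-i\Theta}\,G\ast(e^{i\Theta}y),\\
z(t)&=\int_0^te^{-i\Theta}\Big(J-i\sum_nB_nb_n\Big)dr+\sum_n\int_0^te^{-i\Theta}b_n\,d\beta_n .
\end{align*}
For $v=y-z$, we obtain the pathwise equation
\begin{equation}\label{path}
\partial_tv=Mv-F(y)+f,\qquad y=v+z,\qquad f=\mathcal Ly+Mz,\qquad v(0)=u_0 .
\end{equation}

By localisation, the Burkholder-Davis-Gundy inequality and Kolmogorov's criterion, we almost surely have $z\in C^\theta([0,T];H^\sigma)$ and $\beta_n\in C^\theta([0,T])$ for all $\theta<1/2$ and $\sigma\ge0$. We fix such a sample point. From now on, constants may depend on it and on the data. Writing $D_\tau g(t)=g(t+\tau)-g(t)$, we read off from the definition of $\mathcal L$ that
\begin{align}
\|\mathcal Ly(t)\|_{H^\sigma}&\lesssim\sup_{r\le t}\|y(r)\|_{H^\sigma},\label{L1}\\
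\|D_\tau\mathcal Ly(t)\|_{H^1}&\lesssim\|D_\tau y(t)\|_{H^1}+\tau^\theta\sup_{r\le t+\tau}\|y(r)\|_{H^1},\label{L2}\\
|\nabla\mathcal Ly(t,x)|&\lesssim(|y|+|\nabla y|)(t,x)+\int_0^t(|y|+|\nabla y|)(r,x)\,dr .\label{L3}
\end{align}

\begin{Proposition}\label{local}
Equation \eqref{path} has a unique maximal solution that is continuous in $H^m$. Either it exists on $[0,T]$, or it exists on $[0,T^*)$ for some $T^*\in(0,T]$ and $\sup_{t<T^*}\|y(t)\|_\infty=\infty$.
\end{Proposition}

\begin{proof}
By \eqref{moser}, \eqref{L1} and $H^2\subset L^\infty$, the Picard iterates for Duhamel's formula stay in a ball of $L^\infty H^m$ on a short interval. Its length depends only on the data and on a bound for the $H^m$-norm of the solution up to the starting time. Since $F$ is locally Lipschitz, the iteration contracts in $L^\infty L^2$. The limit is continuous in $H^m$ by Duhamel's formula, and it is unique by Gronwall's lemma in $L^2$. If $\|y\|_\infty$ stays bounded, then \eqref{moser}, \eqref{L1} and Gronwall's lemma bound $\|v\|_{H^m}$, and the solution can be continued.
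\end{proof}

We denote the density of the dissipation by $\Phi=|\Pi y|^{q/2}|\nabla\Pi y|$.

\begin{Proposition}\label{apriori}
Let $1<q\le2+\delta$. On the whole interval of existence,
\[
\|v\|_{L^\infty H^s}+\|f\|_{L^\infty H^s}+\|\partial_tv\|_{L^\infty L^2}+\|\Phi\|_{L^2L^2}+\big\||\Pi y|^{1+q/2}\big\|_{L^2L^6}\lesssim1 .
\]
\end{Proposition}

\begin{proof}
The operator $\mathcal T=I-\Delta+(-\Delta)^s$ commutes with $M$ and $\Pi$. Hence
\[
\frac12\frac d{dt}\langle\mathcal Tv,v\rangle=-\langle\mathcal Ty,F(y)\rangle+\langle\mathcal Tz,F(y)\rangle+\langle\mathcal Tv,f\rangle .
\]
By \eqref{Fprime} and Lemma \ref{fractional}, we have $\langle\mathcal Ty,F(y)\rangle\ge\|\Pi y\|_{q+2}^{q+2}+\|\Phi\|_2^2$. The second term is at most $\|\mathcal Tz\|_{q+2}\|\Pi y\|_{q+2}^{q+1}\le C+\|\Pi y\|_{q+2}^{q+2}$. By \eqref{L1}, the third is at most $C+C\sup_{r\le t}\|v(r)\|_{H^s}^2$. Gronwall's lemma gives the bounds for $v$, $f$ and $\Phi$. The bound for $\partial_tv$ follows from \eqref{path} and $H^s\subset L^{2q+2}$. The last bound follows from Sobolev's inequality, since $\big|\nabla|\Pi y|^{1+q/2}\big|\lesssim\Phi$.
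\end{proof}

\section{Existence and uniqueness of a global smooth solution}
We now exclude the second alternative in Proposition \ref{local}. Suppose that it occurs. Let $\eps\in(0,\delta]$ be a parameter, to be fixed at the end, and assume $1<q\le2+\eps$. We use section 3 with $p=2+\eps$, so that $\frac12-\frac1p\le\frac\eps4$. For $T'\in[T^*/2,T^*)$, we work on $I=[0,T']$ and set
\[
A=2+\|y\|_{L^\infty L^\infty}+\|P_Hv\|_{L^\infty H^{3/2}}+\|Mv\|_{L^4L^4}.
\]
This quantity is finite, and our aim is to bound it independently of $T'$.

Constants in this section may depend on $\eps$, on $T^*$ and on the solution on $[0,T^*/2]$, but never on $T'$. We write
\[
a\lessapprox b\qquad\text{if}\qquad a\le CA^{C_0\eps}\,b,
\]
where $C$ is such a constant and $C_0$ \emph{depends only on $\delta$}. For instance, Proposition \ref{apriori} gives
\begin{equation}\label{basic}
|\Pi y|^{q/2}\lessapprox1+|v|,\qquad\|\nabla(F(y)-f)\|_{L^2L^2}\lessapprox A,\qquad\|\nabla(F(y)-f)\|_{L^\infty L^2}\lessapprox A^2 .
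\end{equation}
The charge $\rho=\Div v$ satisfies
\begin{equation}\label{charge}
\partial_t\rho=-\Div F(y)+\Div f .
\end{equation}

We first show that $v$ is an admissible weight in Proposition \ref{linear}.

\begin{Lemma}\label{lateral}
We have $\|v\|_{X(I)}\lessapprox1$, and $\|S_\lambda Mv\|_{L^4L^4}\lessapprox\lambda^{1/2-\delta/4}$ for all $\lambda$.
\end{Lemma}

\begin{proof}
Bernstein's inequality and the fundamental theorem of calculus give
\begin{equation}\label{bern}
\|S_\lambda g\|_{X(I)}\lesssim\lambda^{\frac32-\frac1p}\big(\|g(0)\|_2+\|\partial_tg\|_{L^1L^2}\big).
\end{equation}
In particular, $\|S_1v\|_{X(I)}\lesssim1$. By \eqref{moser}, $\|F(y)-f\|_{L^\infty H^s}\lesssim A^3$. We apply \eqref{bern} to $|\nabla|^sQ_Hv$, and Proposition \ref{linear} with $\phi=0$ to $|\nabla|^sv$. This yields
\[
\|S_\lambda v\|_{X(I)}\lesssim A^3\lambda^{\eps/4-\delta}\le A^3\lambda^{-\delta/2}.
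\]
So $\|v\|_{X(I)}$ is finite, and the frequencies above $\lambda_0=A^{6/\delta}$ contribute $O(1)$.

Next, consider the longitudinal part at the remaining frequencies. By \eqref{charge},
\[
\big|\partial_t|\rho|^2\big|\lesssim\Phi^2+|y|^q|\nabla z|^2+|\nabla v||\nabla f|
\]
pointwise. The right-hand side is bounded in $L^1L^1$ by Proposition \ref{apriori}. Hence $\rho^*=\sup_{t\in I}|\rho(t,\cdot)|$ satisfies $\|\rho^*\|_2\lesssim1$. For $\lambda\ge2$, we have
\[
|S_\lambda Q_Hv(t)|=|S_\lambda\nabla\Delta^{-1}\rho(t)|\lesssim\lambda^2(1+\lambda|\cdot|)^{-4}\ast\rho^*,
\]
with convolution in space. Young's inequality in $x'$ and then in $x_j$ gives $\|S_\lambda Q_Hv\|_{X(I)}\lesssim\lambda^{1/2-1/p}\le\lambda^{\eps/4}$.

For the transversal part, put $\psi=\Phi+|\nabla f|$, so that $\|\psi\|_{L^2L^2}\lesssim1$. By \eqref{basic},
\begin{equation}\label{grad}
|(\partial_t-M)\nabla v|\lessapprox(1+|v|)\psi .
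\end{equation}
Apply Proposition \ref{linear} to $\nabla v$ on a subinterval $I'\subset I$, and sum over $2\le\lambda\le\lambda_0$. Since $\lambda_0^{\eps/4}\lessapprox1$, we find a number $K\geq1$, independent of $I'$, with $K\lessapprox1$ and
\[
\|v\|_{X(I')}\le K+K\big(1+\|v\|_{X(I')}\big)\|\psi\|_{L^2(I'\times\R^3)} .
\]
We can split $I$ into $O(K^2)$ intervals on which the norm of $\psi$ is at most $1/(2K)$. On each of them, $\|v\|_{X(I')}\le2K+1$. Thus $\|v\|_{X(I)}\lesssim K^3\lessapprox1$.

Now \eqref{grad} and Proposition \ref{linear} give $\|S_\lambda Mv\|_{L^3L^6}\lessapprox\lambda^{2/3}$; for $\lambda=1$ this follows from Bernstein's inequality. We also have $\|S_\lambda Mv\|_{L^\infty L^2}\lesssim\lambda^{-\delta}$. Interpolation with the weights $3/4$ and $1/4$ proves the second assertion.
\end{proof}

The next result controls the longitudinal field by the transversal one.

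\begin{Proposition}\label{morrey}
For all $t\in I$ and $x_0\in\R^3$,
\[
\int|x-x_0|^{-1-\eps}\,|\nabla Q_Hv(t,x)|^2\,dx\lessapprox1+\|Mv\|_{L^4L^4}^2 .
\]
\end{Proposition}

\begin{proof}
Let $w=|x-x_0|^{-1-\eps}$. All constants below are independent of $x_0$. Lemma \ref{weighted} with exponent $0$ shows that
\begin{equation}\label{divcurl}
\int w|\nabla U|^2\lesssim\int w\big(|\Div U|^2+|MU|^2\big)\qquad\text{for }U\in H^2 .
\end{equation}
Applying this to $Q_Hv$, we see that it suffices to estimate $\int w|\rho|^2$.

The function $\rho$ is Lipschitz on $I$ with values in $H^1$. So \eqref{hardy} justifies the identity
\[
\frac12\frac d{dt}\int w|\rho|^2=-\int w\Div F(y)\cdot\Div\Pi y+\int w\Div F(y)\cdot\Div z+\int w\,\rho\cdot\Div f .
\]
We use Lemma \ref{weighted} with $U=\Pi y$, and note that $|M\Pi y|\le|Mv|+|Mz|$. By Young's inequality, the first two terms together are at most
\[
C\int w|\Pi y|^q|Mv|^2+C\int w|y|^q|\nabla z|^2 .
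\]
The last integral is $O(1)$, since $w\in L^2+L^\infty$ and $\|y\|_{2q}\lesssim1$. By \eqref{L3} and \eqref{hardy}, the term containing $f$ is bounded by a multiple of
\[
1+\int w|\nabla v(t)|^2+\int_0^t\!\!\int w|\nabla v|^2 .
\]
We insert \eqref{divcurl} with $U=v$ and apply Gronwall's lemma. The result is
\begin{equation}\label{source}
\sup_{t\in I}\int w|\rho|^2\lesssim1+\int_I\!\int w\,\big(1+|\Pi y|^q\big)|Mv|^2 .
\end{equation}

Let $B$ be the ball of radius $A^{-12}$ around $x_0$. Then
\[
\|w\|_{L^2(B)}\lesssim A^{-3},\qquad\|w\|_{L^3(\R^3\setminus B)}\lesssim A^{12\eps}.
\]
As $1+|\Pi y|^q\lesssim A^3$, the ball contributes $O(\|Mv\|_{L^4L^4}^2)$ to \eqref{source}. Outside the ball, we use $1+|\Pi y|^q\lessapprox1+|\Pi y|^{1+q/2}$. The first summand is handled by \eqref{hardy}. The second contributes at most
\[
\|w\|_{L^3(\R^3\setminus B)}\big\||\Pi y|^{1+q/2}\big\|_{L^2L^6}\|Mv\|_{L^4L^4}^2\lessapprox\|Mv\|_{L^4L^4}^2
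\]
by Proposition \ref{apriori}.
\end{proof}

\begin{Corollary}\label{conseq}
The following estimates hold.
\begin{itemize}
\item[a)] $\|Q_Hv(t)\|_{C^{\eps/2}}\lessapprox1+\|Mv\|_{L^4L^4}$ for $t\in I$, where the H\"older norm includes the supremum.
\item[b)] $\big\||\nabla y(t)|\,g\big\|_2\lessapprox A\|\nabla g\|_2$ for $t\in I$ and $g\in H^1$.
\item[c)] The number $Y=2+\|v\|_{L^\infty H^2}$ satisfies $Y^{\eps^2}\lessapprox1$.
\end{itemize}
\end{Corollary}

\begin{proof}
a) Proposition \ref{morrey} bounds $r^{-1-\eps}\int_{B(x_0,r)}|\nabla Q_Hv|^2$ for all balls. Morrey's Dirichlet growth theorem then bounds the H\"older seminorm of order $\eps/2$. The supremum is controlled by this seminorm and by $\|v\|_2\lesssim1$.

b) Let $\omega=|\nabla Q_Hv(t)|$. Since $|x|^{-1}\le1+|x|^{-1-\eps}$, we have $\sup_{x_0}\int|x-x_0|^{-1}\omega^2\,dx\lessapprox A^2$. Schur's test with the test function $\omega$ shows that $\omega(-\Delta)^{-1}\omega$ has norm $\lessapprox A^2$ on $L^2$. Equivalently, $\|\omega g\|_2\lessapprox A\|\nabla g\|_2$. For the rest of $\nabla y$, we use $\|\nabla(P_Hv+z)\|_3\lesssim A$ and $\|g\|_6\lesssim\|\nabla g\|_2$.

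c) Differentiate \eqref{path} twice in space. In the energy identity for $\nabla^2v$, the term $F'(y)\nabla^2v$ has the favourable sign. Hence \eqref{Fprime}, \eqref{L1} and Gronwall's lemma give
\[
Y\lesssim A^3\big(1+\|\nabla v\|_{L^2L^4}^2\big).
\]
We have $\|\nabla P_Hv\|_{L^2L^4}\lesssim A$. Summing $\|S_\lambda g\|_4\le\|S_\lambda g\|_\infty^{1/2}\|S_\lambda g\|_2^{1/2}$ over $\lambda$, with $g=\nabla Q_Hv$, and using a), we find
\[
\|\nabla Q_Hv\|_4^2\lesssim\|Q_Hv\|_{C^{\eps/2}}\|v\|_{H^{2-\eps/4}}\lessapprox A\,Y^{1-\eps/4}.
\]
Therefore $Y^{\eps/4}\lessapprox A^5$. Raising this to the power $4\eps$ proves c).
\end{proof}

The polynomial bound in c) will only be used at very high frequencies. The essential information on the transversal field comes from increments in time. We put $\theta=\frac12-\eps^2$ and $\tau_0=\min\{1,T^*/4\}$.

\begin{Proposition}\label{increments}
Let $0<\tau\le\tau_0$, $\lambda\ge2$ and $(k,l)\in\{(\infty,2),(4,4)\}$. On $I_\tau=[0,T'-\tau]$, we have
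\[
\|S_\lambda P_H\nabla D_\tau v\|_{L^kL^l}\lessapprox\lambda^{2/k}\big(\tau^\theta+A^2\tau\big).
\]
\end{Proposition}

\begin{proof}
All norms are taken over $I_\tau$. Let $\eta=D_\tau v$. A bar denotes the mean of the values at the times $t$ and $t+\tau$. We set
\[
\zeta=\overline{|\Pi y|^{q/2}},\qquad e=\zeta\,|\nabla D_\tau z|+|D_\tau y|\,\overline{|\nabla y|},\qquad \mathcal E=\tau^\theta+\|e\|_{L^2L^2}<\infty .
\]
The product rule $D_\tau(ab)=\bar a\,D_\tau b+(D_\tau a)\,\bar b$ gives
\begin{equation}\label{diffeq}
(\partial_t-M)\nabla\eta=-\overline{F'(y)}\,\nabla\eta-g+\nabla D_\tau f,\qquad g=\overline{F'(y)}\,\nabla D_\tau z+\big(D_\tau F'(y)\big)\overline{\nabla y}.
\end{equation}
Since $0<q-1\le(q+\eps)/2$, we infer from \eqref{Fprime} that $g=\Pi g$ and $|g|\lessapprox(1+\zeta)e$. We also have
\[
\overline{F'(y)}\,a\cdot a\ge\zeta^2|\Pi a|^2,\qquad\big|\overline{F'(y)}\,a\big|\lesssim\zeta^2|\Pi a| .
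\]

By Proposition \ref{apriori}, $\|\eta\|_{L^\infty L^2}\lesssim\tau$. As $v\in C^1([0,\tau_0];H^1)$, we have $\|\eta(0)\|_{H^1}\lesssim\tau$. By \eqref{L2}, $\|D_\tau f(t)\|_{H^1}\lesssim\tau^\theta+\|\nabla\eta(t)\|_2$. We test \eqref{diffeq} with $\nabla\eta$ and use Young's inequality, which gives
\[
\frac d{dt}\|\nabla\eta\|_2^2+\|\zeta\,\Pi\nabla\eta\|_2^2\le C\|\nabla\eta\|_2^2+C\tau^{2\theta}+CA^{C_0\eps}\|e\|_2^2 .
\]
The coefficient of $\|\nabla\eta\|_2^2$ does not depend on $A$. Thus Gronwall's lemma yields
\begin{equation}\label{energy}
\|\nabla\eta\|_{L^\infty L^2}+\|\zeta\,\Pi\nabla\eta\|_{L^2L^2}\lessapprox\mathcal E .
\end{equation}
By \eqref{basic} and \eqref{diffeq},
\[
|(\partial_t-M)\nabla\eta|\lessapprox\big(1+\overline{|v|}\big)\big(\zeta|\Pi\nabla\eta|+e+|\nabla D_\tau f|\big).
\]
Proposition \ref{linear}, Lemma \ref{lateral} and \eqref{energy} therefore imply
\begin{equation}\label{strich}
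\|S_\lambda P_H\nabla\eta\|_{L^kL^l}\lessapprox\lambda^{2/k}\mathcal E\qquad\text{whenever }2<k\le\infty,\ \tfrac1k+\tfrac1l=\tfrac12 .
\end{equation}

It remains to show that $\mathcal E\lessapprox\tau^\theta+A^2\tau$. We split $D_\tau y=D_\tau z+Q_H\eta+P_H\eta$. The terms of $e$ that contain $D_\tau z$ are $O(\tau^\theta)$ in $L^2L^2$. Since $\partial_tQ_Hv=Q_H(f-F(y))$, Corollary \ref{conseq} b) and \eqref{basic} give
\[
\big\||Q_H\eta|\,\overline{|\nabla y|}\big\|_{L^2L^2}\lessapprox A\|\nabla Q_H\eta\|_{L^2L^2}\le A\tau\|\nabla(F(y)-f)\|_{L^2(I;L^2)}\lessapprox A^2\tau .
\]
For the transversal part, take $l=3/\delta$ and the corresponding $k$. Then $H^\delta\subset L^k$, so $\nabla y$ is bounded in $L^\infty L^k$. For $\mu\ge1$, we use Bernstein's inequality at frequencies $\lambda\le\mu$ and \eqref{strich} at frequencies $\lambda>\mu$. We obtain
\[
\big\||P_H\eta|\,\overline{|\nabla y|}\big\|_{L^2L^2}\lesssim\|P_H\eta\|_{L^kL^l}\lessapprox\mu^{3/2}\tau+\mu^{-2\delta/3}\mathcal E .
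\]
Altogether, $\mathcal E\lessapprox\tau^\theta+A^2\tau+\mu^{3/2}\tau+\mu^{-2\delta/3}\mathcal E$. A suitable $\mu\lessapprox1$ allows us to absorb the last term, and the assertion follows.
\end{proof}

We can now estimate $A$ by a smaller power of itself.

\begin{Proposition}\label{closing}
We have $A\lessapprox A^{1-\delta/8}$.
\end{Proposition}

\begin{proof}
Let $a_\lambda=\lambda^{1/2}\|S_\lambda Mv\|_{L^\infty L^2}+\|S_\lambda Mv\|_{L^4L^4}$, with norms over $I$. By Bernstein's inequality,
\[
\|P_Hv\|_{L^\infty L^\infty}+\|P_Hv\|_{L^\infty H^{3/2}}+\|Mv\|_{L^4L^4}\lesssim1+\sum_\lambda a_\lambda .
\]
Together with Corollary \ref{conseq} a), this gives $A\lessapprox1+\sum_\lambda a_\lambda$. Proposition \ref{apriori}, Lemma \ref{lateral} and Bernstein's inequality yield
\begin{equation}\label{lowhigh}
a_\lambda\lessapprox\lambda^{1/2-\delta/4}\qquad\text{and}\qquad a_\lambda\lesssim\lambda^{-1/4}Y .
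\end{equation}

For the intermediate frequencies, we convert regularity in time into regularity in space. Integrating the transversal part of \eqref{path}, we find for $t\in I_\tau$ that
\[
Mv(t)=\frac1\tau P_HD_\tau v(t)-\frac1\tau\int_0^\tau MD_rv(t)\,dr+\frac1\tau\int_0^\tau P_H(F(y)-f)(t+r)\,dr .
\]
For $t\in I\setminus I_\tau$, we write $Mv(t)=Mv(t-\tau)+MD_\tau v(t-\tau)$, where $t-\tau\in I_\tau$. Let $\lambda\ge\max\{A^2,1/\tau_0\}$ and choose $\tau=1/\lambda$. For $(k,l)\in\{(\infty,2),(4,4)\}$, Proposition \ref{increments} gives
\[
\|S_\lambda Mv\|_{L^kL^l}\lessapprox\lambda^{2/k}\big(\lambda^{-\theta}+A^2\lambda^{-1}\big)+\|S_\lambda(F(y)-f)\|_{L^kL^l}.
\]
By \eqref{basic}, the last term is $\lessapprox A^2\lambda^{-1}$ for the first pair. Interpolation in \eqref{basic} also gives $\|\nabla(F(y)-f)\|_{L^4L^2}\lessapprox A^{3/2}$. So for the second pair, the last term is $\lessapprox A^{3/2}\lambda^{-1/4}$ by Bernstein's inequality. As $A^2\lambda^{-1/2}\le A^{3/2}\lambda^{-1/4}$, we conclude that
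\begin{equation}\label{middle}
a_\lambda\lessapprox\lambda^{\eps^2}+A^{3/2}\lambda^{-1/4}.
\end{equation}

Put $\mu=A^{2+\delta/2}/\tau_0$. We use the first bound in \eqref{lowhigh} for $\lambda\le\mu$, the bound \eqref{middle} for $\mu<\lambda\le Y^4$, and the second bound in \eqref{lowhigh} for all other $\lambda$. By Corollary \ref{conseq} c),
\[
\sum_\lambda a_\lambda\lessapprox\mu^{1/2-\delta/4}+Y^{4\eps^2}+A^{3/2}\mu^{-1/4}+1\lessapprox A^{1-\delta/4}+A^{1-\delta/8}.\qedhere
\]
\end{proof}

This brings us to the main result.

\begin{Theorem}\label{main}
There is an absolute constant $q_*>2$ with the following property. If $1<q\le q_*$ and $[\mathrm{S1}]$--$[\mathrm{S4}]$ hold, then \eqref{eq} has a unique $H^m$-solution on $[0,T]$. In particular, $u$ is almost surely bounded on $[0,T]\times\R^3$. If $q=2$ and $u_0\in H^\infty$, then almost surely $u\in C([0,T];H^\infty)$.
\end{Theorem}

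\begin{proof}
Proposition \ref{closing} says that $A\le CA^{1-\delta/8+C_0\eps}$, where $C_0$ depends only on $\delta$. We fix $\eps=\min\{\delta,\delta/(16C_0)\}$ and $q_*=2+\eps$. Then $A\le C^{16/\delta}$ for all $T'\in[T^*/2,T^*)$. This contradicts the second alternative in Proposition \ref{local}. Hence, almost surely, \eqref{path} has a unique solution in $C([0,T];H^m)$.

By uniqueness and the Picard construction, $v|_{[0,t]}$ is a measurable function of $u_0$ and of the restrictions of $z$ and $\beta_1,\dots,\beta_N$ to $[0,t]$. So $v$ is adapted, and $u=e^{i\Theta}(v+z)$ is the unique $H^m$-solution of \eqref{eq}. For $q=2$, the integer $m\ge2$ is arbitrary.
\end{proof}

\section{Remarks and discussion}
We first return to the material law \eqref{law}. For a nonlinear polarisation, the term $(\partial_tK_2)\ast F(u)$ does not have to be discarded. Consider
\begin{equation}\label{fullsys}
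\begin{gathered}
d\binom{\mathbf D}{\mathbf H}=\Big[\binom{\curl\mathbf H}{-\curl\mathbf E}+J\Big]dt+\sum_{n=1}^Nb_n\,d\beta_n,\qquad(\mathbf E,\mathbf H)(0)=u_0,\\
\mathbf D=\mathbf E+K_1\ast\mathbf E+K_2\ast\big(|\mathbf E|^q\mathbf E\big).
\end{gathered}
\end{equation}

\begin{Corollary}\label{full}
Let $1<q\le q_*$, and assume $[\mathrm{S1}]$, $[\mathrm{S2}]$, $[\mathrm{S4}]$ and $u_0\in H^\infty$. Let $K_1\in C_b^\infty([0,T]\times\R^3;\C^{3\times3})$ and $K_2\in C_b^\infty([0,T]\times\R^3;\R)$ with $\inf_xK_2(0,x)>0$. Then \eqref{fullsys} has a unique adapted solution $(\mathbf E,\mathbf H)$ with paths in $C([0,T];H^m)$. For $q=2$, the paths lie in $C([0,T];H^\infty)$.
\end{Corollary}

\begin{proof}
We invert the memory with a resolvent kernel, following MacCamy \cite{Mac}. Let $\chi=K_2(0,\cdot)$. The Volterra equation $\chi R+(\partial_tK_2)\ast R=-\partial_tK_2$ has a scalar solution $R\in C_b^\infty([0,T]\times\R^3)$. Integration gives $K_2+R\ast K_2=\chi$. The operator $\mathcal R=I+R\,\ast$ has an inverse of the same form, and
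\[
\mathcal R\mathbf D=\mathbf E+\widetilde K\ast\mathbf E+\chi\int_0^t|\mathbf E|^q\mathbf E\,dr,\qquad\widetilde K=K_1+R+R\ast K_1 .
\]
Put $\widetilde{\mathbf H}=\mathcal R\mathbf H$ and $\xi=\int_0^tJ\,dr+\sum_n\int_0^tb_n\,d\beta_n$. Then $\mathcal R\curl\mathbf H=\curl\widetilde{\mathbf H}-R_1\ast\mathbf H$, where $R_1$ is the matrix of the map $a\mapsto\nabla R\times a$. We apply $\mathcal R$ to the integrated equation for $\mathbf D$. This shows that \eqref{fullsys} is equivalent to
\begin{align*}
\mathbf E&=\mathbf E(0)+\int_0^t\big(\curl\widetilde{\mathbf H}-\chi|\mathbf E|^q\mathbf E-R_1\ast\mathcal R^{-1}\widetilde{\mathbf H}\big)dr-\widetilde K\ast\mathbf E+R\ast(\mathbf E(0)+\xi_1)+\xi_1,\\
\widetilde{\mathbf H}&=\mathbf H(0)-\int_0^t\curl\mathbf E\,dr+R\ast\mathcal R^{-1}\widetilde{\mathbf H}+\xi_2 .
\end{align*}
For a smooth kernel $K$, we have $\partial_t(K\ast g)=K(0)g+(\partial_tK)\ast g$. Hence the convolutions involving the fields produce drift terms of the type allowed in [S3]. The term $R\ast(\mathbf E(0)+\xi_1)$ produces a current satisfying [S4]. Finally, the commutator of $M$ with $\chi^{1/q}$ is a matrix in $C_b^\infty$. So the system is equivalent to an equation of the form \eqref{eq} for $u=\chi^{1/q}(\mathbf E,\widetilde{\mathbf H})$, with $\Pi u=(u_1,0)$ and $B_n=0$. Theorem \ref{main} applies.
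\end{proof}

Next, we compare Theorem \ref{main} with \cite{H}. If the data also satisfy the moment conditions imposed there, It\^o's formula for $\|u\|_2^2$ shows that our solution is a weak solution in the sense of that paper. By uniqueness, it is the solution constructed there. Our theorem is thus a regularity result for those solutions. It needs no moment conditions, and its bounds are pathwise; we do not claim that the $H^m$-norms have finite moments. After the transformation in section 4, the only property of the noise that we use in time is its H\"older continuity of every order below $1/2$. The choice $b_n=B_n=0$ gives the deterministic statement.

Finally, we point out the limits of the argument. We have not computed $q_*$, and the value produced by the proof is close to $2$. This restriction does not come from the weighted inequality. With other constants and $\gamma$ close to $1$, the proof of Lemma \ref{weighted} works whenever $c_q>1/2$, that is, for $q<2+2\sqrt2$. The transversal field is treated with estimates for the constant coefficient wave equation on $\R^3$. For this reason, bounded domains and coefficients $\kappa\ne I$ are not covered.

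\end{document}
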